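# Extensive entanglement and phase transition in the two-dimensional photon–photon pair model with all transverse modes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the two-dimensional gas of photons and photon pairs without the two-mode approximation. At high density, and uniformly in the area of the cavity, we prove that the entanglement between the two species equals the area times an explicit coefficient, up to a small error per unit area. The result holds for the ground state and for every pure or mixed state of low energy density. In particular, it determines the distillable entanglement at low temperature. The coefficient is zero in the pair phase and strictly positive in the mixed phase. We find exactly when the two-mode critical line is the phase boundary. At a continuous transition the coefficient generically rises as $\Delta\ln^2\Delta$, where $\Delta$ is the distance from that line, and at a first-order transition it jumps.

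## 1. Introduction

Light confined between two closely spaced mirrors behaves as a planar gas of massive bosons, and it can undergo Bose–Einstein condensation [1]. In a nonlinear medium two photons can also combine into a photon pair (PP). Zhang, Yuan, Zhang and Cheng [2] proposed a two-dimensional (2D) model of this mixture. They kept only the two zero-momentum modes and derived variationally a critical line $\gamma-\lambda+1=0$ between a mixed condensate and a pure PP condensate. They also observed numerically that the photon–PP entanglement drops near this line.

The same Hamiltonian describes atoms and molecules near a Feshbach resonance. Its mean-field phases are known [3], as is the possibility of phase separation [4]. Its entanglement has been studied in two-mode models [5], most recently across a first-order transition [6]. With $N$ particles, a two-mode entropy cannot exceed $\ln(N/2+1)$, so it vanishes per unit area. An extensive entropy has been calculated for binary condensates within the quadratic (Bogoliubov) approximation by Yoshino, Furukawa and Ueda [7], whose work is the closest to ours. It has also been found for random states [8]. Rigorous justifications of Bogoliubov theory at high density, such as [9], concern the energy. To our knowledge, the Bogoliubov value of the interspecies entanglement has not been established for an interacting continuum gas in the thermodynamic limit.

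In this paper we establish it for the full 2D photon–PP Hamiltonian. If $n$ is the density scale and $L^2$ the area, the ground-state entanglement entropy is
$$L^2\,[\,s+O(n^{-c})\,],\qquad c>0,$$
with an error independent of $L$. The coefficient $s$ is given in Eqs. (10) and (11), and it is nonzero precisely in the mixed phase. The proof extends to mixed states and needs neither a spectral gap nor long-range order. It uses three known tools for Bose gases: the $c$-number substitution [10], localization in the number of excitations [11], and mirrored interactions in a Neumann box [12].

Section 2 derives the phase boundary and the local form of the low-energy states. Section 3 obtains their entanglement and follows it across the transition. Section 4 concludes.

## 2. Condensation of photons and photon pairs

### 2.1 Description of the model

Let $a(x)$ and $b(x)$ be the photon and PP fields on a square torus of side $L$, with $\hbar=2m_{\rm ph}=1$. Contact interactions require a regularization in 2D, so we give all interactions a finite range. Fix a smooth radial $\varphi\ge0$, supported in the unit disc, with $\int\varphi=1$. Put
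$$A=\varphi*a,\qquad B=\varphi*b,\qquad R_a=\varphi*(a^\dagger a),\qquad R_b=\varphi*(b^\dagger b).$$
The Hamiltonian is
$$H=T+\int h(x)\,dx,\qquad T=\int\Big(\nabla a^\dagger\!\cdot\nabla a+\tfrac12\nabla b^\dagger\!\cdot\nabla b\Big)dx, \tag{1}$$
$$h=\epsilon_aR_a+\epsilon_bR_b+\frac1nU(R_a,R_b)-\frac{\chi}{\sqrt n}\big(B^\dagger A^2+A^{\dagger2}B\big)-nW_* . \tag{2}$$
Here $U(r,r')=u_{aa}r^2+u_{ab}rr'+u_{bb}r'^2$, with $\chi,u_{aa},u_{bb}>0$ and $u_{ab}\ge0$. The energies $\epsilon_a,\epsilon_b$ include the chemical potential of the conserved number $N=N_a+2N_b$. The constant $W_*$ is the minimum of
$$W(\psi)=\epsilon_a|\psi_a|^2+\epsilon_b|\psi_b|^2+U(|\psi_a|^2,|\psi_b|^2)-2\chi\,{\rm Re}\,(\bar\psi_b\psi_a^2),\qquad \psi\in\mathbb C^2 . \tag{3}$$
We assume $W_*<0$, so that the cavity is not empty.

Keeping only zero momentum gives the two-mode model of [2]. The powers of $n$ in (2) hold its parameters $\lambda$ and $\gamma$ fixed as the density grows. Throughout, $n$ is large and $L\ge n$, so we may let $L\to\infty$ at fixed $n$. The positive constants $C,c$ depend only on the couplings and on $\varphi$, and may change from line to line.

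### 2.2 Condensate phases and the critical line

The function $W$ is invariant under the gauge rotation $\psi\mapsto(e^{i\phi}\psi_a,e^{2i\phi}\psi_b)$. Each minimizer can be rotated to $\psi_*=(\alpha,\beta)$ with $\alpha\ge0$, and $W_*<0$ forces $\beta>0$. The *PP phase* has $\alpha=0$ and the *mixed phase* has $\alpha>0$.

There is at most one mixed minimizer, and its Hessian in $(\alpha,\beta)$ is positive definite. To see this, write $r=|\psi_a|^2$ and $t=|\psi_b|$, and eliminate $r>0$. Then $\beta$ is a local minimum of
$$V(t)=\epsilon_bt^2+u_{bb}t^4-\frac{(2\chi t-u_{ab}t^2-\epsilon_a)^2}{4u_{aa}} .$$
If the quartic coefficient is negative, $V$ has at most one local minimum, and it is nondegenerate. Otherwise $V'''>0$ for $t>0$, which gives the same conclusion.

A PP minimizer requires $\epsilon_b<0$ and has $\beta^2=\beta_0^2=-\epsilon_b/2u_{bb}$. Define
$$m_0=\epsilon_a+u_{ab}\beta_0^2,\qquad \Delta=1-\frac{m_0}{2\chi\beta_0},\qquad \bar u=2\sqrt{u_{aa}u_{bb}},\qquad \tilde u=u_{ab}-\frac{\chi}{\beta_0}.$$
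When $n$ is the density of the PP phase, $\beta_0^2=1/2$. The detuning of [2] is $\mu_b=2\epsilon_a-\epsilon_b$, and substitution gives $\Delta=\gamma-\lambda+1$.

With $z=t^2-\beta_0^2$ we have
$$W(\sqrt r,t)-W(0,\beta_0)=u_{bb}z^2+u_{aa}r^2+r\,(m_0+u_{ab}z-2\chi t). \tag{4}$$
This is nonnegative for all $r\ge0$ exactly when $m_0\ge2\chi t-u_{ab}z-\bar u|z|$. The right side is strictly concave in $z$. Its maximum is at $t=\chi/u_*$, where $u_*$ is the point of $[u_{ab}-\bar u,u_{ab}+\bar u]$ nearest to $\chi/\beta_0$. The phase boundary is therefore
$$\Delta=\Delta_c=-\frac{(\chi-u_*\beta_0)^2}{2\chi\beta_0u_*}, \tag{5}$$
with the PP phase at $\Delta<\Delta_c$.

Thus the line found in [2] is the boundary if and only if $|\tilde u|\le\bar u$. In that case the minimizer is unique also on the line, and the transition is continuous. If $|\tilde u|>\bar u$, the transition is of first order and occurs at $\Delta_c<0$, where two minimizers coexist. This is the phase separation discussed in [4].

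From now on we exclude this coexistence surface. The minimizers then form a single gauge orbit. The continuous critical line is included.

### 2.3 Dispersion relation of the fluctuations

Replace $a,b$ by $\sqrt n\psi_a+a$ and $\sqrt n\psi_b+b$. Then $h$ becomes
$$h^\psi=E_\psi+h_1^\psi+h_2^\psi+n^{-1/2}h_3^\psi+n^{-1}h_4,\qquad E_\psi=n\,[W(\psi)-W_*], \tag{6}$$
where $h_j$ has degree $j$ in the fields. The linear term is $h_1^\psi=\sqrt n\,\nabla W(\psi)\cdot\Phi$, where $\Phi$ lists the Hermitian real and imaginary parts of $A$ and $B$. At $\psi=\psi_*$ the quadratic term is
$$h_2=m_aR_a+m_bR_b+U\big(\alpha(A+A^\dagger),\beta(B+B^\dagger)\big)-\chi\big(\beta A^2+2\alpha B^\dagger A+{\rm H.c.}\big),$$
with $m_a=\epsilon_a+2u_{aa}\alpha^2+u_{ab}\beta^2$ and $m_b=\epsilon_b+2u_{bb}\beta^2+u_{ab}\alpha^2$. Minimality gives $m_b=\chi\alpha^2/\beta$ and $m_a\ge2\chi\beta$, with equality when $\alpha>0$.

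Use a real basis of standing waves, and write each annihilation operator as $(q+ip)/\sqrt2$. Then $T+\int h_2=\sum_kH_k$, where
$$H_k=\tfrac12\big(q^TX_kq+p^TY_kp-{\rm tr}\,D_k\big),\qquad D_k={\rm diag}\big(k^2+m_a,\ \tfrac12k^2+m_b\big), \tag{7}$$
$$X_k=D_k+v_k\begin{pmatrix}4u_{aa}\alpha^2-2\chi\beta&2\alpha(u_{ab}\beta-\chi)\\2\alpha(u_{ab}\beta-\chi)&4u_{bb}\beta^2\end{pmatrix},\qquad Y_k=D_k+v_k\begin{pmatrix}2\chi\beta&-2\chi\alpha\\-2\chi\alpha&0\end{pmatrix},$$
and $v_k=\hat\varphi(k)^2\in[0,1]$.

The matrices $X_0,Y_0$ are half the Hessians of $W$ in the real and imaginary directions, so they are nonnegative. Since
$$X_k={\rm diag}(k^2,k^2/2)+(1-v_k)D_0+v_kX_0,$$
and likewise for $Y_k$, both are at least $k^2/2$. So are the two frequencies, which are the eigenvalues of $\sqrt{X_kY_k}$. For $k\ne0$ it follows that
$$H_k\ge e(k)+\tfrac12k^2\,\Pi_k,\qquad e(k)=\tfrac12\big({\rm tr}\sqrt{X_kY_k}-{\rm tr}\,D_k\big), \tag{8}$$
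where $\Pi_k$ projects off the ground state of $H_k$. The same matrix bound shows that this ground state has mean occupation at most $C(1+k^{-2})$.

The function $e(k)$ is Hölder continuous, and it and its gradient decay faster than any power. Riemann sums of mesh $O(1/\ell)$ therefore approximate
$$e_B=\int\frac{d^2k}{(2\pi)^2}\,e(k) \tag{9}$$
to within $O(\ell^{-c})$.

The ground state of $H_k$ is $\exp(-q^T\Omega q/2)$ with $\Omega Y\Omega=X$. By the Cayley–Hamilton identity, $\Omega$ is proportional to $X/\sqrt{\det X}+Y^{-1}\sqrt{\det Y}$. Each of its one-mode marginals is a squeezed thermal state with thermal occupation $\nu_k$, where $(2\nu_k+1)^2=\Omega_{11}\Omega_{22}/\det\Omega$. Explicitly,
$$4\nu_k(\nu_k+1)=\frac{\big(X_{12}\sqrt{\det Y}-Y_{12}\sqrt{\det X}\big)^2}{\sqrt{\det XY}\,\big({\rm tr}\,XY+2\sqrt{\det XY}\big)} . \tag{10}$$
We define
$$s=\int\frac{d^2k}{(2\pi)^2}\,g(\nu_k),\qquad g(\nu)=(\nu+1)\ln(\nu+1)-\nu\ln\nu . \tag{11}$$

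We also need a trial state. Let $I=\{k:1/K\le|k|\le K\}$. Put the modes of $I$ in their ground states and the others in the vacuum, and displace the fields by $\sqrt n\psi_*$. The odd terms of (6) have zero mean, and Wick's theorem gives $\langle h_4\rangle\le CK^4$. The modes outside $I$ cost at most $CK^{-2}$ per unit area. Taking $K=n^{1/6}$, the ground-state energy satisfies
$$E_0\le(e_B+Cn^{-c})L^2. \tag{12}$$

### 2.4 Local form of the low-energy states

Let $\rho$ be any state with
$$\langle H\rangle_\rho\le E_0+\delta L^2,\qquad 0\le\delta\le1. \tag{13}$$
We show that, inside a box and after fixing the local phase, most modes of $\rho$ are close to the ground states of the $H_k$.

**Step 1: a bound on the local energy.** In the position representation $R_a$ and $R_b$ are multiplication operators. Put $\kappa=2\max\varphi$ and $Z=(R_a+\kappa)/\sqrt{R_b+\kappa}$. The Cauchy–Schwarz inequality gives
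$$B^\dagger A^2+A^{\dagger2}B\le B^\dagger ZB+A^{\dagger2}Z^{-1}A^2 .$$
Jensen's inequality gives $B^\dagger ZB\le\int\varphi(x-y)\,b^\dagger(y)Zb(y)\,dy$, and similarly for the second term. Removing one or two particles lowers $R_a$ or $R_b$ by at most $\kappa$. Hence
$$B^\dagger A^2+A^{\dagger2}B\le(R_a+\kappa)\sqrt{R_b}+R_a\sqrt{R_b+\kappa}.$$

Set $w=W(\sqrt{R_a/n},\sqrt{R_b/n})-W_*\ge0$. We obtain
$$h\ge nw-\frac{\chi}{\sqrt n}\Big[\kappa\sqrt{R_b}+R_a\big(\sqrt{R_b+\kappa}-\sqrt{R_b}\big)\Big].$$
Where $R_b\ge n\beta^2/2$, the subtracted term is at most $C(1+w)$. Elsewhere $w\ge c(1+R_a/n)$, and the term is at most $C\sqrt n\,w$. Therefore
$$h\ge\tfrac12nw-C_0,\qquad h\ge(R_a+R_b)/n-C . \tag{14}$$

Average $\rho$ over all translations, which does not change its energy. In the averaged state $\langle h(x)\rangle=\bar h$ is constant, and the kinetic energy $T_G$ in a rectangle $G$ has mean $\tau|G|$. By (12)–(14),
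$$\tau+\bar h=\langle H\rangle/L^2,\qquad \tau,\ |\bar h|,\ \langle R_a+R_b\rangle/n,\ n\langle w\rangle\ \le\ C. \tag{15}$$

We use the Łojasiewicz inequality [13]: on a compact set, the distance to the zero set of a polynomial is bounded by a constant times a positive power of its absolute value. Applied to $W-W_*$, together with (15) and the quartic growth of $W$, it gives
$$\frac{\langle N_a\rangle}{nL^2}=\alpha^2+O(n^{-c}),\qquad \frac{\langle N_b\rangle}{nL^2}=\beta^2+O(n^{-c}).$$
The phases of Section 2.2 thus describe the densities of the full quantum gas.

**Step 2: measuring the condensate in a box.** Put $M=n^\theta$, with a small $\theta>0$ fixed below. Choose $\ell\in[M^{1/8},2M^{1/8}]$ such that $L/\ell$ is an integer. Restrict the averaged state to $Q=[0,\ell]^2$, and write $Q^\circ=[1,\ell-1]^2$. In $Q$ we use the cosine modes, labelled by $k\in(\pi/\ell)\mathbb N_0^2$.

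Measure the two constant modes in the coherent-state basis, call the outcome $\sqrt n\,\ell\psi$, and prepare that coherent state again. On average, this operation displaces each constant mode by an independent complex Gaussian of unit variance. It leaves $T_G$ and the conversion term unchanged. Expanding the remaining terms of (2) and using $A^\dagger A\le R_a$, $B^\dagger B\le R_b$ and (15), we see that it raises $\langle h(x)\rangle$ by at most $C\ell^{-2}$ for $x\in Q^\circ$.

Let $J=\lceil n\rceil$. For each outcome, apply to the whole box the gauge rotation by a multiple of $2\pi/J$ that brings $\psi$ closest to $\psi_*$. This changes no energy. Finally, remove the displacement $\sqrt n\psi$.

The result is a probability measure $\mu(d\psi)$ and a family of states $\omega_\psi$ whose constant modes are empty. Put $\omega=\int\omega_\psi\,d\mu$, and let $\mathcal N$ count all quanta in $Q$. For $x\in Q^\circ$ and $G\subset Q$,
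$$\int\langle h^\psi(x)\rangle_{\omega_\psi}d\mu\le\bar h+C\ell^{-2},\qquad\langle T_G\rangle_\omega=\tau|G|,\qquad\langle\mathcal N\rangle_\omega\le C\ell^4 . \tag{16}$$
The last bound uses the kinetic gap $\pi^2/2\ell^2$. We still have $h^\psi\ge-C_0$, because $h^\psi$ is unitarily equivalent to $h$.

**Step 3: removing large fluctuations.** A gradient step of size $c/(1+|\psi|^2)$, together with $W\ge W_*$, shows that
$$n|\nabla W|^2\le C(1+|\psi|^2)E_\psi .$$
Also $1+|\psi|^2\le C(1+E_\psi/n)$. Let $P$ project onto $\mathcal N\le M$. On its range $A$ and $B$ are $O(\sqrt M)$, while $R_a$ and $R_b$ are $O(M)$. Therefore
$$\|(h^\psi-E_\psi)P\|\le C\sqrt{E_\psi M(1+E_\psi/n)}+CM(1+E_\psi/n). \tag{17}$$

Suppose $E_\psi>M^2$, and put $h'=h^\psi+C_0\ge0$. Since $M^2\le n$, (17) gives $\|(h'-E_\psi)P\|\le E_\psi/4$ for large $n$. If $\langle P\rangle\ge1/2$ in $\omega_\psi$, the inequality $|\langle Ph'\rangle|^2\le\langle Ph'P\rangle\langle h'\rangle$ then yields $\langle h'\rangle\ge E_\psi/20$. By (16) and Markov's inequality, the set $\mathcal G=\{E_\psi\le M^2\}$ therefore satisfies
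$$\mu(\mathcal G^c)\le C\ell^4/M+C/M^2\le C\ell^{-4}.$$

By the Łojasiewicz inequality, we can fix $\theta$ so small that $n\ge M^{24}$ and $|\psi-\psi_*|\le M^{-8}$ on $\mathcal G$. Define
$$\tilde h=E_\psi+h_1^\psi+h_2 ,$$
with the quadratic term evaluated at $\psi_*$. On $\mathcal G$ we have $\|(h^\psi-\tilde h)P\|\le CM^{-1/2}$.

Take smooth functions $f,\tilde f\ge0$ of $\mathcal N/M$ with $f^2+\tilde f^2=1$, such that $f=1$ for $\mathcal N\le M/4$ and $f=0$ for $\mathcal N\ge M/2$. Then
$$h^\psi=fh^\psi f+\tilde fh^\psi\tilde f+\tfrac12[f,[f,h^\psi]]+\tfrac12[\tilde f,[\tilde f,h^\psi]].$$
The operator $h^\psi$ changes $\mathcal N$ by at most two. By (17), the double commutators have norm at most $CM^{-2}M^{3/2}$ on $\mathcal G$. Thus
$$f\tilde hf\le h^\psi+C_0\tilde f^2+CM^{-1/2}.$$

Write $\langle O\rangle'=\int_{\mathcal G}\langle fOf\rangle_{\omega_\psi}d\mu$. Since $T_G\ge0$ commutes with $\mathcal N$, (16) gives
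$$\langle\tilde h(x)\rangle'\le\bar h+C\ell^{-2}\quad(x\in Q^\circ),\qquad\langle T_G\rangle'\le\tau|G|,\qquad\langle1\rangle'\ge1-C\ell^{-4}. \tag{18}$$

**Step 4: the edge of the box.** For $x\in Q\setminus Q^\circ$, define $\tilde h(x)$ by replacing $\varphi(x-y)$ with its sum over all mirror images of $y\in Q$. The new kernel is a bounded probability density supported in $|x-y|\le1$. It acts on the cosine mode $k$ as multiplication by $\hat\varphi(k)$. We claim that
$$\langle\tilde h(x)\rangle'\le C\qquad\text{for all }x\in Q. \tag{19}$$

Consider the quadratic polynomial on $\mathbb R^4$
$$F(\xi)=E_\psi+\sqrt n\,\nabla W(\psi)\cdot\xi+\tfrac12\xi\cdot W''(\psi_*)\xi,\qquad\psi\in\mathcal G .$$
With symmetric operator ordering,
$$\tilde h(x)=F(\Phi_x)+m_a(R_a-A^\dagger A)+m_b(R_b-B^\dagger B)+O(1), \tag{20}$$
where the last term is a number.

For $|\xi|\le M^4$, Taylor's formula shows that $F(\xi)$ differs from $n[W(\psi+\xi/\sqrt n)-W_*]\ge0$ by at most $C$. For larger $\xi$, we have $F(\xi)\ge-CM|\xi|\ge-M^{-2}|\xi|^2$. Hence $F_+=F+M^{-2}|\xi|^2+C$ is nonnegative everywhere.

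A nonnegative quadratic polynomial is a sum of squares, so it remains nonnegative when evaluated on Hermitian operators in symmetric order. The parallelogram identity then gives
$$F_+(\Phi_x)\le2F_+(\Phi_{x'})+C|\Phi_x-\Phi_{x'}|^2 .$$
Take for $x'$ the point of $Q^\circ$ nearest to $x$. Let $G$ be the part of $Q$ inside the square of side 4 centred at $x'$, which contains the supports of both kernels.

The difference of the two kernels has integral zero. Poincaré's inequality on $G$ therefore gives $|\Phi_x-\Phi_{x'}|^2\le C(T_G+1)$. It also gives $0\le R_a-A^\dagger A\le CT_G$, and the same for $b$. Using (20) at $x$ and at $x'$, we find
$$\tilde h(x)\le2\tilde h(x')+C(T_G+1)+CM^{-2}\mathcal N .$$
Now (18) proves (19).

**Step 5: diagonalization.** In the cosine basis,
$$T_Q+\int_Q\tilde h=E_\psi\ell^2+\sum_kH_k+(\text{a term linear in the constant modes}).$$
The last term has zero mean because those modes are empty. Moreover $E_\psi\ge0$ and $H_0\ge-C$. The edge has area $O(\ell)$, so (8), (9), (18) and (19) give
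$$\tfrac12\sum_{k\ne0}k^2\langle\Pi_k\rangle'\le\big(\tau+\bar h-e_B+C\ell^{-c}\big)\ell^2 . \tag{21}$$
The left side is nonnegative. Together with (12) and (15), this proves
$$E_0/L^2=e_B+O(n^{-c}).$$

Let $p_k=\langle\Pi_k\rangle_\omega$. The inequality $\Pi_k\le2f\Pi_kf+2(1-f)^2$ gives $p_k\le2\langle\Pi_k\rangle'+C\ell^{-4}$. For any window $I$ with $2\le K\le\ell$, (21) now yields
$$\sum_{k\in I}p_k\le CK^2\zeta\,\ell^2,\qquad\zeta=\delta+n^{-c}. \tag{22}$$

## 3. Entanglement between photons and photon pairs

### 3.1 Entanglement of the low-energy states

Let $S(a)$ be the von Neumann entropy of the entire photon field, and let $S(a|b)=S(ab)-S(b)$ be its entropy conditioned on the PP field. For a pure state, $S(a)=-S(a|b)$ is the entanglement entropy. Our main result is the following.

**Theorem.** *Fix couplings as in Section 2.1, off the first-order coexistence surface. There are $C,c>0$ such that, for all sufficiently large $n$, all $L\ge n$, and every state satisfying (13),*
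$$s-C(n^{-c}+\delta^c)\ \le\ -\frac{S(a|b)}{L^2}\ \le\ \frac{S(a)}{L^2}\ \le\ s+C(n^{-c}+\delta^c). \tag{23}$$

*Proof.* The middle inequality is the triangle inequality for entropy. The outer ones are upper bounds on $S(a|b)$ and $S(a)$, and we prove them together. Both quantities are invariant under separate unitaries on the two species, and both are concave in the state. Both are also subadditive; for the conditional entropy this means
$$S(a_1a_2|b_1b_2)\le S(a_1|b_1)+S(a_2|b_2).$$
These properties follow from strong subadditivity [14]. All entropies below are finite, by (15) and the Gibbs variational principle. Write $\Sigma$ for either quantity.

*Reduction to one box.* Translation averaging can only increase $\Sigma$. Tiling the torus by copies of $Q$ then gives $\Sigma(\rho)/L^2\le\Sigma(\rho_Q)/\ell^2$, where $\rho_Q$ is the box state before the measurement of Step 2. Its constant modes have mean occupation at most $Cn\ell^2$, so they contribute at most $C\ln n$.

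Group the measurement outcomes by their rotation angle. The state of the nonconstant modes is then a mixture $\sum_{j=1}^J\pi_j\rho_j$, while
$$\omega=\sum_j\pi_jU_j\rho_jU_j^\dagger .$$
Each gauge rotation $U_j$ acts separately on the two species. Mixing $J$ states raises an entropy above its average by at most $\ln J$, and never lowers it. With concavity, this gives
$$\Sigma\Big(\sum_j\pi_j\rho_j\Big)\le\sum_j\pi_j\Sigma(\rho_j)+\ln J\le\Sigma(\omega)+\ln J .$$
Consequently
$$\frac{\Sigma(\rho)}{L^2}\le\frac{\Sigma(\omega)+C\ln n}{\ell^2}. \tag{24}$$

*Modes outside the window.* Apply the Gibbs principle to the kinetic energy at temperature $K$. The total entropy of the nonconstant modes outside $I$ is at most
$$\frac{\langle T_Q\rangle_\omega}{K}-2\sum_{k\notin I,\ k\ne0}\ln\big(1-e^{-k^2/2K}\big)\le\frac{C\ell^2}{K}. \tag{25}$$
The same bound holds for the photon modes alone, and hence for their contribution to $\Sigma$.

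*Modes inside the window.* The two-mode marginal of $\omega$ at $k$ is within trace distance $\sqrt{p_k}$ of the ground state of $H_k$. Let $\bar n_k\ge1$ bound the mean occupation of both states. By (16) and Section 2.3, we can arrange $\sum_I\bar n_k\le CK^2\ell^2$.

We use Winter's continuity bound [15, Lemma 15]. If two oscillator states have mean occupation at most $\bar n$ and trace distance $d$, their entropies differ by at most
$$2d\,S_{\max}(\bar n/d)-d\ln d-(1-d)\ln(1-d).$$
Here $S_{\max}(E)$ is the largest entropy at mean occupation $E$. For one or two modes, $S_{\max}(E)\le C\sqrt E$.

It follows that $S(a_k)$, $S(b_k)$ and $S(a_kb_k)$ differ from $g(\nu_k)$, $g(\nu_k)$ and $0$, respectively, by at most $Cp_k^{1/4}\bar n_k^{1/2}$. Hölder's inequality and (22) give
$$\sum_Ip_k^{1/4}\bar n_k^{1/2}\le\Big(\sum_Ip_k\Big)^{1/4}\Big(\sum_I\bar n_k\Big)^{1/2}|I|^{1/4}\le CK^2\zeta^{1/4}\ell^2 . \tag{26}$$

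*Summation.* On $I$, the function $\nu_k$ is Lipschitz with a constant bounded by a power of $K$, because $X_k,Y_k\ge k^2/2$. The function $g$ is Hölder continuous with exponent $1/2$. Also $g(\nu_k)$ grows at most logarithmically as $k\to0$ and decays rapidly at infinity. Hence
$$\ell^{-2}\sum_Ig(\nu_k)=s+O(K^{-1}+K^C\ell^{-1/2}).$$
Subadditivity over the modes and (24)–(26) yield
$$\frac{\Sigma(\rho)}{L^2}\le\pm s+C\Big(\frac{\ln n}{\ell^2}+\frac1K+K^2\zeta^{1/4}+\frac{K^C}{\sqrt\ell}\Big),$$
with the plus sign for $S(a)$ and the minus sign for $S(a|b)$. Since $\ell$ is a positive power of $n$, the choice $K=2+\zeta^{-c'}$ with $c'$ small proves (23). ∎

### 3.2 Finite temperature and fixed photon number

The quantity $-S(a|b)$ is a lower bound on the distillable entanglement [16]. The distillable entanglement is at most the entanglement of formation, which is at most $S(a)$. For every state satisfying (13), the theorem therefore determines both measures: each equals $L^2[s+O(n^{-c}+\delta^c)]$.

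Consider the Gibbs state at a small temperature $\Theta$. The Gibbs principle for $T+(N_a+N_b)/n$, followed by (14), gives $S(ab)\le\langle H\rangle+CL^2$. Minimality of the free energy gives $\langle H\rangle-\Theta S(ab)\le E_0$. Hence (13) holds with $\delta=C\Theta$. The distillable entanglement per unit area is thus
$$s+O(n^{-c}+\Theta^c), \tag{27}$$
uniformly in the area. When $s>0$, extensive entanglement survives up to a temperature that is independent of $L$ and of large $n$.

Reference [2] fixes an even photon number $N$, and our result covers this setting too. Suppose $|N/L^2-n(\alpha^2+2\beta^2)|\le1$. In the trial state of Section 2.3, shift the PP amplitude by $O(K^2/n)$ so that the mean number is $N$. This costs $O(K^4/n)$ per unit area.

In that state, the number of zero-momentum PPs is a Poisson variable. The rest of the total number is independent of it and has variance at most $C_nL^2$, where constants with subscript $n$ may depend on $n$. This remainder is even with probability at least $1/2$, since a Gaussian state has positive mean parity. The total therefore equals $N$ with probability at least $c_n/L$.

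By Wick's theorem, $H$ has variance at most $C_nL^2$: each connected term carries one factor of the area, and its momentum sums converge because $\hat\varphi$ decays rapidly. Since $H$ conserves the number, projecting onto $N$ raises the mean energy by at most
$$\sqrt{C_nL^2\cdot L/c_n}=o(L^2).$$
For large $L$, every ground state at this fixed $N$ thus satisfies (23) with $\delta=O(n^{-c})$.

### 3.3 Entanglement across the phase transition

In the PP phase and on the continuous critical line, $\alpha=0$. The matrices $X_k,Y_k$ are then diagonal, and $s=0$.

In the mixed phase, let $k\to0$. Then $\det Y_k\to0$ and $Y_{12}\to-2\chi\alpha\ne0$, while $\det X_k\to\det X_0>0$ by Section 2.2. Equation (10) gives $\nu_k\to\infty$. Therefore
$$s>0\iff\alpha>0 . \tag{28}$$
At high density, the entanglement per unit area is thus an order parameter. At a first-order transition it jumps from zero to the positive value of (11) at the coexisting mixed minimizer.

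Now let $|\tilde u|<\bar u$ and $\Delta\downarrow0$. Expanding (4), we find
$$\alpha^2=\frac{4u_{bb}\chi\beta_0}{\bar u^2-\tilde u^2}\,\Delta+O(\Delta^2),\qquad\beta=\beta_0+O(\Delta). \tag{29}$$
Write $v_k=1-\sigma^2k^2+O(k^4)$, where $\sigma^2=\int x_1^2\,\varphi(x)\,dx$. The two sound speeds on the critical line are given by
$$c_a^2=4\chi\beta_0(1+2\chi\beta_0\sigma^2),\qquad c_b^2=2u_{bb}\beta_0^2 .$$

For $|k|\le1$ we have $v_k\ge1/4$. The determinants $\det Y_k$ and $\det X_k$ are then comparable to $k^2$ and $k^2+\alpha^2$, respectively. Since ${\rm tr}\,XY\ge2\sqrt{\det XY}$, (10) gives $\nu_k(\nu_k+1)\le C\alpha^2/k^2$. The region $|k|\le\alpha$ therefore contributes $O(\alpha^2)$ to $s$. For $|k|\ge1$ we have $\nu_k\le C\alpha^2v_k^2$, which contributes $O(\alpha^2|\ln\alpha|)$.

In the remaining range $\alpha\le|k|\le1$, up to relative errors $O(k^2+\alpha^2/k^2)$,
$$\det Y_k\simeq2\chi\beta_0k^2,\qquad\det X_k\simeq\frac{c_a^2c_b^2k^2}{2\chi\beta_0},\qquad{\rm tr}\,X_kY_k\simeq(c_a^2+c_b^2)k^2 .$$
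Substituting in (10),
$$\nu_k=\frac{\alpha^2}{k^2}\Big[\Gamma+O\Big(k^2+\frac{\alpha^2}{k^2}\Big)\Big],\qquad\Gamma=\frac{\chi\,(2\beta_0^2\tilde u+c_ac_b)^2}{2\beta_0\,c_ac_b\,(c_a+c_b)^2}. \tag{30}$$

For bounded $\nu$ we have $g(\nu)=-\nu\ln\nu+O(\nu)$. This range thus contributes
$$\frac{\Gamma\alpha^2}{2\pi}\int_\alpha^1\ln\frac{k^2}{\alpha^2}\,\frac{dk}{k}+O(\alpha^2|\ln\alpha|).$$
The integral equals $\ln^2\alpha$. With (29), we obtain
$$s=\frac{u_{bb}\,\chi\,\beta_0\,\Gamma}{2\pi(\bar u^2-\tilde u^2)}\;\Delta\ln^2\Delta+O\big(\Delta|\ln\Delta|\big). \tag{31}$$
The coefficient is positive except on the surface $2\beta_0^2\tilde u=-c_ac_b$. Away from that surface, $s$ leaves the critical line with infinite slope, although the photon density rises linearly.

Equation (31) takes the high-density limit before $\Delta\to0$. It does not describe the shrinking critical region at finite $n$, where fluctuations are expected to make the transition weakly first order [17].

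## 4. Conclusion

We have determined the leading photon–PP entanglement of the interacting 2D gas, with all transverse modes, at high density and for arbitrarily large area. In the mixed phase it is proportional to the area, with the explicit coefficient (11), whereas any two-mode description gives at most a logarithm. In the PP phase the entanglement per unit area tends to zero as the density grows. The same coefficient gives the distillable entanglement at low temperature.

The two-mode critical line is the high-density phase boundary precisely when $|\tilde u|\le\bar u$. For $|\tilde u|<\bar u$ the entanglement sets in according to (31), and for $|\tilde u|>\bar u$ it jumps on the shifted line (5). We have not optimized the error exponents, and we have not treated the coexistence surface or the dynamics.
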